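# Genus one by differentiating genus zero: a short proof of Vakil's theorem on Hurwitz numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vakil showed that Hurwitz numbers of genus 0 and 1 count trees and unicyclic graphs, and deduced closed formulas for them. We give a short elementary proof of both statements. The new step obtains the genus one case by differentiating the genus zero cut-and-join equation three times. This leaves a single identity to check, namely $\frac{d}{dC}(6C^2+8C^3+3C^4)=12\,C(1+C)^2$.

## 1. Introduction

### The theorem

Throughout, $\alpha=(\alpha_1,\dots,\alpha_n)$ is a sequence of positive integers with sum $d$, and $r_g=d+n+2g-2$.

The *Hurwitz number* $G^g_\alpha$ counts connected degree $d$ covers of the Riemann sphere with $n$ labelled points over $\infty$, of ramification orders $\alpha_1,\dots,\alpha_n$, simple branching over $r_g$ other fixed points, and no further branching. Such a cover has genus $g$. It is counted with weight $1/|\mathrm{Aut}|$.

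Now divide $d$ labelled vertices into *clumps* of sizes $\alpha_1,\dots,\alpha_n$. A *clumped graph* is a connected loopless multigraph on these vertices, together with a set of marked edges forming a spanning tree on each clump. Its *genus* is $\#\text{edges}-d+1$. Let $T^g_\alpha$ be the number of clumped graphs of genus $g$, again weighted by $1/|\mathrm{Aut}|$. For $g\le1$ this weight is $\frac12$ if two unmarked edges are parallel, and $1$ otherwise.

Put $c_k=k^k/k!$, with $c_0=1$, and $c_\alpha=\prod_i c_{\alpha_i}$. Let $e_j$ be the $j$th elementary symmetric polynomial in the $\alpha_i$.

**Theorem** ([V, Theorem 1.4 and Corollary 1.5]). *For every $\alpha$,*

$$
G^0_\alpha=\frac{r_0!\;T^0_\alpha}{d\,\prod_i(\alpha_i-1)!},\qquad
G^1_\alpha=\frac{r_1!\;T^1_\alpha}{12\,\prod_i(\alpha_i-1)!}. \tag{A}
$$

*Explicitly,*

$$
G^0_\alpha=r_0!\,c_\alpha\,d^{\,n-3},\qquad
G^1_\alpha=\frac{r_1!\,c_\alpha}{24}\Big(d^{\,n}-d^{\,n-1}-\sum_{j=2}^n(j-2)!\,e_j\,d^{\,n-j}\Big). \tag{B}
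$$

### Earlier proofs

The genus zero formula in (B) is due to Hurwitz [H], whose argument was completed by Strehl [S]. Goulden and Jackson [GJ1] proved it using the cut-and-join equation. There are also proofs by bijective methods [BMS, DPS].

The genus one formula was conjectured by Goulden, Jackson and Vainshtein [GJV]. There are three main routes to it.

- Vakil [V] proves (A) and (B) using divisor relations on spaces of stable maps, with multiplicities computed by deformation theory.
- The ELSV formula [ELSV] reduces (B) to the evaluation of Hodge integrals on moduli spaces of curves.
- Goulden and Jackson [GJ2] take the results of [GJ1] as input and substitute the conjectured series into the genus one cut-and-join equation. They evaluate five auxiliary multiple sums and reduce the problem to three identities, in one, two and three variables. They check the last two with Maple.

The simplest complete proof of the theorem that I know consists of [GJ1] and [GJ2], followed by the graph count [V, Proposition 3.2] to pass from (B) to (A).

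### What is new

We also use the cut-and-join equation, with two simplifications.

1. **The genus one equation is solved without being expanded.** It has the form $LH_1=(\text{known series})$, where $L$ is a derivation. The proposed solution is $(\log v-u)/24$, where $u$ and $v-1$ are the second and third derivatives of the genus zero series. Differentiating the genus zero *equation* gives $Lu$ and $Lv$ at once. The few lines of Section 5 then replace the whole verification in [GJ2], including its multivariate identities and computer algebra.
2. **The graph interpretation is proved directly.** The proposed solutions are read off from the graphs. Thus (A) needs neither Vakil's recursions nor the closed formulas, and (B) follows from it.

The genus zero step in Section 4 is a condensed argument along the lines of [GJ1], included to make the proof complete. The series $s$, the formulas for the derivatives of $F$, the series form of the genus one answer and the symmetrization device used below all appear in [GJ1, GJ2]. Viewing a genus one series as $\frac1{24}$ times the logarithm of a third derivative of the genus zero series is familiar from Dijkgraaf and Witten [DW], and this suggested the first simplification.

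Besides the usual rules for exponential generating series, we use only three classical facts:

- the description of covers by their monodromy;
- Cayley's count $k^{k-2}$ of trees on $k$ labelled vertices;
- Lagrange inversion, which is needed only for (B).

## 2. The cut-and-join equations

We work in $\mathbb Q[p_1,p_2,\dots][[z]]$. Summation indices run over the positive integers unless stated otherwise. Call $f$ *admissible* if it is a power series in $p_1z,\,p_2z^2,\dots$ with no constant term. Such a series can be written uniquely as

$$
f=\sum_{n}\frac1{n!}\sum_{\alpha_1,\dots,\alpha_n}f[\alpha]\;p_{\alpha_1}\cdots p_{\alpha_n}z^d
$$

with $f[\alpha]$ symmetric in the $\alpha_i$. Define admissible series $H_g$ and $U_g$ by

$$
H_g[\alpha]=\frac{G^g_\alpha}{r_g!},\qquad U_g[\alpha]=\frac{T^g_\alpha}{\prod_i(\alpha_i-1)!}.
$$

Write $\partial_k=\partial/\partial p_k$ and

$$
D=z\frac{\partial}{\partial z},\qquad N=\sum_kp_k\partial_k,\qquad K=\frac12\sum_{a,b}(a+b)\,p_ap_b\,\partial_{a+b},
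$$

$$
B(f,h)=\sum_{a,b}ab\,p_{a+b}\,(\partial_af)(\partial_bh).
$$

The operators $D$, $N$, $K$ and $B(f,\cdot)$ are derivations. The operator $D$ commutes with $\partial_k$, $N$ and $K$, and satisfies $DB(f,h)=B(Df,h)+B(f,Dh)$. It is injective on series divisible by $z$.

In this notation, (A) says that

$$
DH_0=U_0,\qquad 12H_1=U_1 .
$$

The following lemma is standard [H, GJ1, GJV].

**Lemma 1.** *We have*

$$
(D+N-2)H_0=KH_0+\tfrac12B(H_0,H_0), \tag{1}
$$

$$
(D+N)H_1=KH_1+B(H_0,H_1)+\tfrac12\sum_{a,b}ab\,p_{a+b}\,\partial_a\partial_bH_0. \tag{2}
$$

*Moreover, $H_0$ is the only admissible solution of (1) in which $p_1z$ has coefficient $1$. Given $H_0$, the series $H_1$ is the only admissible solution of (2).*

*Proof.* A *factorization* is a sequence of transpositions $(\tau_1,\dots,\tau_r)$ generating a transitive subgroup of $S_d$. If its product has $n$ cycles, its genus $g$ is defined by $r=d+n+2g-2$. This is the genus of the corresponding cover, so it is a nonnegative integer.

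By the monodromy correspondence, $d!\,G^g_\alpha$ counts genus $g$ factorizations with the cycles of the product labelled $1,\dots,n$ so that cycle $i$ has length $\alpha_i$. Hence $H_g$ counts all factorizations of genus $g$, each with weight $z^d/(d!\,r!)$ times a factor $p_k$ for every $k$-cycle of the product.

The operator $D+N+2g-2$ multiplies this weight by $r$. For $r\geq1$, delete $\tau_r$ and let $\sigma=\tau_1\cdots\tau_{r-1}$. There are three cases.

- *$\tau_r$ cuts a cycle of $\sigma$.* The remaining sequence is a factorization of genus $g$. Summing over the ways to cut a $k$-cycle replaces $p_k$ by $\frac k2\sum_{a+b=k}p_ap_b$. This gives $KH_g$.
- *$\tau_r$ joins two cycles of $\sigma$, and the remaining sequence is transitive.* That sequence has genus $g-1$. An $a$-cycle and a $b$-cycle can be joined in $ab$ ways. This gives $\frac12\sum ab\,p_{a+b}\partial_a\partial_bH_{g-1}$, where $H_{-1}=0$.
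- *$\tau_r$ joins two cycles of $\sigma$, and the remaining sequence has two orbits.* That sequence is a shuffle of two factorizations on complementary subsets, with genera adding up to $g$. The factorials in the weights account for the choice of the subsets and of the shuffle. This gives $\frac12\sum_{i=0}^gB(H_i,H_{g-i})$.

Taking $g=0$ and $g=1$ proves (1) and (2).

For uniqueness, give the monomial $p_{\alpha_1}\cdots p_{\alpha_n}z^d$ the *level* $d+n$. Only $p_1z$ has level $2$, and all others have higher level. The left sides of (1) and (2) multiply the level $m$ part of the unknown by $m-2$ and $m$ respectively. The level $m$ parts of the right sides involve only lower levels of the unknown. ∎

## 3. The graph series

Write $U=U_0$, and let $F$ be the admissible series with $DF=U$. Put

$$
u=DU,\qquad v=1+Du,\qquad s=ze^{u},\qquad y_k=c_ks^k,\qquad \phi=\sum_k k\,p_ky_k .
$$

**Lemma 2.** *We have*

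$$
u=\sum_kp_ky_k,\qquad 2U_1=\sum_m\frac{\phi^m}{m}-u. \tag{3}
$$

*Proof.* The series $U_g$ is an exponential generating series with respect to the labels of the clumps. By Cayley's formula, a clump of size $k$ with its marked tree contributes

$$
\frac{k^{k-2}}{(k-1)!}\,p_kz^k=\frac{c_k}{k}\,p_kz^k .
$$

The series $u$ counts clumped graphs of genus $0$ with a root vertex. A *decorated clump* is a clump each of whose vertices is joined by unmarked edges to the roots of a set of such graphs. Decorating multiplies the contribution of a clump of size $k$ by $e^{ku}$, giving $p_ky_k/k$. A rooted clumped graph of genus $0$ is a decorated clump with one of its $k$ vertices chosen as the root. This proves the first identity.

In a clumped graph of genus $1$, contracting the marked edges leaves exactly one cycle, say of length $m\ge1$. Orient this cycle and choose a starting clump on it. We obtain a sequence of $m$ decorated clumps, each with an entry vertex and an exit vertex. Such sequences are counted by $\phi^m$.

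Each graph yields $2m$ different sequences, except that a graph with two parallel unmarked edges yields half as many. This exception matches its weight $\frac12$. Every sequence occurs, except those with $m=1$ and entry equal to exit, which would create a loop. The excluded sequences are counted by $u$. Hence $U_1=\sum_m\phi^m/(2m)-u/2$. ∎

By definition, $Dy_k=kv\,y_k$ and $\partial_ay_k=ky_k\,\partial_au$. Differentiating the first identity in (3) therefore gives $Du=v\phi$ and $\partial_au=y_a+\phi\,\partial_au$. It follows that

$$
v=\frac1{1-\phi},\qquad \partial_au=v\,y_a,\qquad 2U_1=\log v-u. \tag{4}
$$

Next we have

$$
a\,\partial_aU=y_a,\qquad \partial_a\partial_bF=\frac{y_ay_b}{a+b},\qquad (N-1)U=\frac{u^2}2. \tag{5}
$$

To check these, apply the injective operator $D$. Both sides of the first identity become $av\,y_a$. Both sides of the second become $v\,y_ay_b$, since the first gives $\partial_b\partial_aU=y_a\,\partial_bu$. Both sides of the third become $uv-u$, since $Nu=uv$ by (3) and (4).

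Finally, $U=DF=\sum_jj\,p_j\partial_jF$ because $F$ is admissible. Applying $\partial_a$ and using (5), we get

$$
a\,\partial_aF=\frac{y_a}{a}-\sum_j\frac{j}{a+j}\,p_j\,y_ay_j. \tag{6}
$$

### The tree function

Let $w=\sum_kc_kx^k/k$ be the exponential generating series of rooted labelled trees, so that $w=xe^w$. Put $\theta=x\,d/dx$ and $C=\theta w=\sum_kc_kx^k$. Differentiating $w=xe^w$ gives, in turn,

$$
C=w+wC,\qquad 1+C=\frac1{1-w},\qquad \theta C=C(1+C)^2. \tag{7}
$$

We write $w_i$, $C_i$, $\theta_i$ for the same objects in a variable $x_i$.

To abbreviate sums, define a linear map $\langle\,\cdot\,\rangle$ term by term by

$$
\langle x^i\rangle=p_is^i,\qquad \langle x_1^ix_2^j\rangle=p_ip_js^{i+j}\qquad(i,j\ge1).
$$

For example, $u=\langle C\rangle$, $\phi=\langle\theta C\rangle$ and $u^2=\langle C_1C_2\rangle$. Exchanging $x_1$ and $x_2$ does not change the value of a bracket.

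## 4. Genus zero

Both genera are governed by the derivation

$$
L=D+N-K-B(F,\cdot\,).
$$

We want to show that $F$ satisfies (1). Applying the injective operator $D$, we see that this is equivalent to

$$
LU=2U. \tag{8}
$$

We first record the well-known expansion

$$
M:=\log\frac{w_1-w_2}{x_1-x_2}=\sum_{\substack{a,j\ge0\\ a+j>0}}\frac{c_ac_j}{a+j}\,x_1^ax_2^j. \tag{9}
$$

It holds because $M$ is a power series without constant term and, by (7),

$$
(\theta_1+\theta_2)M=\frac{C_1-C_2}{w_1-w_2}-1=(1+C_1)(1+C_2)-1 .
$$

The derivation $C_1\theta_2+C_2\theta_1$ annihilates $w_1-w_2$. Hence

$$
C_1\theta_2M+C_2\theta_1M=\frac{x_2C_1-x_1C_2}{x_1-x_2}=\sum_{a,b}c_{a+b}\,x_1^ax_2^b. \tag{10}
$$

Now we compute the three parts of $(L-2)U$. By (5),

$$
(D+N-2)U=(D-N)U+2(N-1)U=\langle C-w\rangle+\langle C_1C_2\rangle .
$$

By (5), (10) and the symmetry of the bracket,

$$
KU=\tfrac12\sum_{a,b}p_ap_b\,y_{a+b}=\langle C_1\theta_2M\rangle .
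$$

By (5), (6) and (9), noting that the terms of $\theta_2M$ with $a=0$ sum to $C_2$,

$$
B(F,U)=\sum_{a,b}p_{a+b}\,y_b\Big(\frac{y_a}a-\sum_j\frac{j}{a+j}\,p_jy_ay_j\Big)
=\langle wC\rangle-\langle C_1(\theta_2M-C_2)\rangle .
$$

Subtracting the last two expressions from the first leaves

$$
(L-2)U=\langle C-w-wC\rangle,
$$

which vanishes by (7). This proves (8). The coefficient of $p_1z$ in $F$ is $1$, so Lemma 1 gives $H_0=F$. Thus $DH_0=U_0$, which is the first half of (A).

## 5. Genus one

Since $H_0=F$, equation (2) and the second identity in (5) give

$$
LH_1=\frac12\sum_{a,b}\frac{ab}{a+b}\,p_{a+b}\,y_ay_b. \tag{11}
$$

The definition of $L$ shows that $L(Df)=D(Lf)+B(U,f)$ for every $f$. Starting from $LU=2U$, we apply this with $f=U$ and then with $f=u$:

$$
Lu=2u+B(U,U),\qquad Lv=L(Du)=2\,Du+3B(U,u).
$$

Because $a\,\partial_aU=y_a$ and $\partial_bu=v\,y_b$, the terms on the right are

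$$
u=\langle C\rangle,\qquad B(U,U)=\langle C^2\rangle,\qquad Du=v\,\langle\theta C\rangle,\qquad B(U,u)=v\,\langle C\,\theta C\rangle .
$$

As $L$ is a derivation, $L\log v=(Lv)/v$, and the factor $v$ cancels. Therefore $L(\log v-u)=\langle P\rangle$, where by (7)

$$
P=(2+3C)\,\theta C-2C-C^2=6C^2+8C^3+3C^4 .
$$

Differentiating this quartic and using (7) again,

$$
\theta P=12\,C(1+C)^2\,\theta C=12\,(\theta C)^2 .
$$

Since $P$ has no constant term, this says that

$$
P=12\sum_{a,b}\frac{ab}{a+b}\,c_ac_b\,x^{a+b}.
$$

So $\langle P\rangle$ is $24$ times the right side of (11), and the admissible series $(\log v-u)/24$ solves (2). By Lemma 1 and (4),

$$
H_1=\frac{\log v-u}{24}=\frac{U_1}{12}.
$$

This completes the proof of (A). ∎

## 6. The closed formulas

We use Lagrange inversion in the following form (see [G]). Let $\Phi$ and $f$ be power series over a commutative $\mathbb Q$-algebra, and let $\xi$ be the power series in $t$ with $\xi=t\,\Phi(\xi)$. Then

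$$
[t^n]\,f(\xi)=\frac1n\,[X^{n-1}]\,f'(X)\,\Phi(X)^n\qquad(n\ge1).
$$

After replacing each $p_k$ by $tp_k$, the first identity in (3) reads $u=t\,\Phi(u)$ with $\Phi(X)=\sum_kc_kp_kz^ke^{kX}$. Taking $f(X)=X$ and $f(X)=e^{kX}$ gives

$$
u[\alpha]=c_\alpha\,d^{\,n-1},\qquad e^{ku}[\alpha]=c_\alpha\,k\,(k+d)^{n-1}. \tag{12}
$$

The second formula also gives the correct constant term $1$ when $\alpha$ is empty. Since $D^2H_0=u$, we obtain $H_0[\alpha]=c_\alpha d^{\,n-3}$, the first formula in (B).

For genus one, expand

$$
\phi^m=\sum_{k_1,\dots,k_m}\Big(\prod_{i=1}^mk_ic_{k_i}p_{k_i}z^{k_i}\Big)\,e^{(k_1+\dots+k_m)u}.
$$

To extract $\phi^m[\alpha]$, choose in order the $m$ parts of $\alpha$ that play the roles of $k_1,\dots,k_m$, and apply (12) to the remaining parts. With $I$ ranging over subsets of $\{1,\dots,n\}$, this gives

$$
\phi^m[\alpha]=m!\,c_\alpha\,d^{\,n-m-1}\sum_{|I|=m}\Big(\prod_{i\in I}\alpha_i\Big)\Big(\sum_{i\in I}\alpha_i\Big)
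=m!\,c_\alpha\,d^{\,n-m-1}\big(d\,e_m-(m+1)\,e_{m+1}\big).
$$

Divide by $m$ and sum over $1\le m\le n$, as in [V]. Using $e_1=d$, $e_{n+1}=0$ and $(j-1)!-j\,(j-2)!=-(j-2)!$, we get

$$
(\log v)[\alpha]=c_\alpha\Big(d^{\,n}-\sum_{j=2}^n(j-2)!\,e_j\,d^{\,n-j}\Big).
$$

Subtracting $u[\alpha]$ and dividing by $24$ gives $H_1[\alpha]$, and hence the second formula in (B). ∎

**Example.** For $\alpha=(1,2)$ we have $T^1_\alpha=4$, and both (A) and (B) give $G^1_\alpha=40$. Directly, each of the $3^5$ sequences of five transpositions in $S_3$ has a transposition as its product, and all but three of them are transitive. So $G^1_\alpha=(3^5-3)/3!=40$.
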